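\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Succ}{succ}
\DeclareMathOperator{\Diff}{diff}
\DeclareMathOperator{\Mi}{mi}
\DeclareMathOperator{\Mx}{mx}
\DeclareMathOperator{\Ll}{ll}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\loc}{\mathrm{loc}}
\newcommand*{\Ptime}{\mathsf{P}}
\newcommand*{\Np}{\mathsf{NP}}

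\title{Dense Temporal CSPs with Successor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the constraint satisfaction problem (CSP) of every finite-signature first-order reduct of $(\Q,<,\Succ)$, where $\Succ$ is the relation $y=x+1$, is in $\Ptime$ or $\Np$-complete.
These problems are the fixed-template fragments of difference logic over the rationals.
They properly include the CSPs of first-order reducts of $(\Z,<)$, whose classification is due to Bodirsky, Martin and Mottet and was recently corrected by Pieper.

We reduce the classification to reducts that primitively positively define all relations $j<y-x<j+1$.
For these we prove a local-to-global principle: the complexity is determined by the temporal structure induced on an interval of length one.
The tractable cases are solved by two algorithms.
\end{abstract}

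\section{Introduction}
An instance of the constraint satisfaction problem $\Csp(\Gamma)$ of a relational structure $\Gamma$ is a finite conjunction of atomic formulas, and the task is to decide whether it has a solution in $\Gamma$.
For finite $\Gamma$ this problem is in $\Ptime$ or $\Np$-complete \cite{bulatov,zhuk}.
Over infinite domains one fixes a structure and seeks such a dichotomy for its \emph{first-order reducts}, the structures on the same domain whose relations it defines without parameters.
Bodirsky and K\'ara \cite{bk} achieved this for $(\Q,<)$, where time is dense but distances cannot be measured.
Bodirsky, Martin and Mottet \cite{bmm} extended the result to $(\Z,<)$, where distances can be measured but time is discrete.
Pieper \cite{pieper} found and repaired errors in their proof, simplified it, and gave a uniform algorithm for the tractable cases that do not come from finite structures.

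We treat dense time with distances, that is, the structure $(\Q,<,\Succ)$.
Its definable relations are the Boolean combinations of inequalities $x-y<c$ with $c\in\Z$.
Rescaling covers any finite set of rational constants as well.
\begin{example}\label{ex:intro}
Every relation definable in $(\Z,<)$ is a positive Boolean combination of inequalities $x-y\leq c$.
Interpret the same formulas over $\Q$.
Then inclusion and $x\mapsto\lfloor x\rfloor$ are homomorphisms between the two structures.
Hence every CSP of a first-order reduct of $(\Z,<)$ is the CSP of a first-order reduct of $(\Q,<,\Succ)$.

With negation, the two domains behave differently.
The problem $\Csp(\Z,\leq,\neq,\Succ)$ expresses $3$-colorability, whereas $\Csp(\Q,\leq,\neq,\Succ)$ is in $\Ptime$ \cite{jb}.
\end{example}

Some fragments of rational difference logic are known to be tractable, notably Horn constraints \cite{jb} and, by sampling, constraints preserved by $\min$ or $\max$ \cite{bezem,bmt}.
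Dabrowski, Jonsson, Ordyniak and Osipov \cite{djoo} study the fragments obtained by bounding the arity and the constants.
The recent extension of temporal CSPs by Bodirsky and Grzywaczyk \cite{bg} concerns $\omega$-categorical templates and their descriptive complexity.
To our knowledge, no dichotomy for all fragments was known.

We prove that $\Csp(\Gamma)$ is in $\Ptime$ or $\Np$-complete for every finite-signature first-order reduct $\Gamma$ of $(\Q,<,\Succ)$ (Theorem~\ref{thm:main}).
This strictly extends the classification for $(\Z,<)$ (Proposition~\ref{prop:strict}).
When $\Gamma$ contains $<$ and $\Succ$, the tractable cases are described by eight explicit perturbations of $\min$ and $\max$ (Theorem~\ref{thm:expansions}).
The proof uses three earlier classifications, stated in Section~\ref{sec:cells}; the one for $(\Z,<)$ is among them.
We do not address whether the uniform algorithm of \cite{pieper} solves the new tractable cases.

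\paragraph*{Tool disclosure}
This manuscript, including its proofs, was written by a large language model.
No step relies on a computer calculation.

\paragraph*{Notation}
We have $0\in\N$ and $[n]=\{1,\dots,n\}$.
The length of a tuple $\bar a$ is $|\bar a|$, and its \emph{differences} are the numbers $a_i-a_j$ with $i\neq j$.
Operations and inequalities apply to tuples coordinatewise.
Let $\Diff_S=\{(a,b)\mid b-a\in S\}$.
For a binary relation $B$, we write $B^{-1}$ for its converse and $B^k$ for its $k$-fold composition.
A relation is \emph{bounded} if the diameters of its tuples are bounded, and $\overline R$ is the topological closure of $R$.
The substructure of $\Gamma$ induced on $A$ is $\Gamma|_A$.
A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas, equalities included.
Adding finitely many pp-definable relations to a structure gives a polynomial-time equivalent CSP.

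\section{Cells and temporal relations}\label{sec:cells}
\begin{fact}
The structures $(\Q,<,\Succ)$ and $(\R,<,\Succ)$ have the same theory, which eliminates quantifiers in the language $(x-y<c)_{c\in\Z}$.
Two real tuples satisfy the same atomic formulas of this language if and only if an automorphism of $(\R,<,\Succ)$ maps one to the other.
\end{fact}
The first assertion follows by Fourier--Motzkin elimination and the second by piecewise linear interpolation.
We may therefore work over the reals.
From now on, a \emph{reduct} is a finite-signature first-order reduct of $(\R,<,\Succ)$, and \emph{automorphisms} are those of $(\R,<,\Succ)$, i.e., the increasing bijections that commute with $x\mapsto x+1$.
Their orbits on tuples are called \emph{cells}.
A tuple is \emph{generic} if none of its differences is an integer.
A \emph{cluster} is a finite set, or a tuple of distinct reals, of diameter less than $1$.

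We use the following properties throughout.
The cell of a tuple is determined by its integer parts and the order type of its fractional parts.
Tuples of diameter less than $1$ with the same order type share a cell.
Cells of generic tuples are open, and a bounded relation meets only finitely many cells.
Moreover:
\begin{itemize}
\item[(C1)] While $x$ traverses an interval of length less than $1$, the cell of $(\bar w,x)$ changes at most $2|\bar w|$ times.
\item[(C2)] An automorphism that fixes $t+\Z$ pointwise can move all other entries of a given tuple upwards, arbitrarily close to the next element of $t+\Z$.
\item[(C3)] If the constants of a quantifier-free formula have absolute value at most $d$, then a gap of length greater than $d$ between consecutive values of a tuple can be changed to any other length greater than $d$ without affecting the truth value.
\end{itemize}
The next lemma is a standard small solution property; compare \cite{djoo}.
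\begin{lemma}\label{lem:sampling}
A satisfiable quantifier-free formula with $n$ variables and constants of absolute value at most $d$ has a solution of diameter less than $N=(d+1)n$.
Every $n$-tuple of diameter less than $N$ shares its cell with a tuple over $\frac1n\Z\cap[0,N)$.
In particular, the CSP of every reduct is in $\Np$.
\end{lemma}
\begin{proof}
Shorten all gaps to length at most $d+1$ by (C3).
For the second statement, translate the least entry to $0$ and move the fractional parts, in order, to $0,\frac1n,\frac2n,\dots$.
\end{proof}

A \emph{temporal relation} on $\Q$ or on an open real interval is a union of order types.
We identify temporal relations that consist of the same order types.
Whether a binary operation on $\Q$ preserves such a relation depends only on how its values order the pairs $(x,y)$.
Besides $\min$, we need three operations from \cite{bk}.
\begin{itemize}
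\item $\Mi$ orders pairs by their minimum. Among pairs with the same minimum it takes three values: the least for $x=y$, the next for $x>y$, and the greatest for $x<y$.
\item $\Mx$ orders pairs by their minimum. Among pairs with the same minimum it takes two values: the smaller for $x\neq y$ and the larger for $x=y$.
\item $\Ll$ puts the pairs with $x\leq0$ first, ordered lexicographically by $(x,y)$. The remaining pairs are ordered lexicographically by $(y,x)$.
\end{itemize}
The \emph{dual} of $f$ is $(x,y)\mapsto-f(-x,-y)$.
These are the three classifications that we use.
\begin{theorem}[{\cite[Theorem~50]{bk}}]\label{thm:bk}
If a finite-signature first-order reduct of $(\Q,<)$ contains $<$ and is preserved by none of $\min$, $\Mi$, $\Mx$, $\Ll$ and their duals, then its CSP is $\Np$-hard.
\end{theorem}
\begin{theorem}[\cite{bmm,pieper}, using \cite{bulatov,zhuk}]\label{thm:integers}
The CSP of every finite-signature first-order reduct of $(\Z,<)$ is in $\Ptime$ or $\Np$-complete.
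\end{theorem}
\begin{theorem}[\cite{bodor}]\label{thm:bodor}
The CSP of every $\omega$-categorical monadically stable structure with a finite relational signature is in $\Ptime$ or $\Np$-complete.
\end{theorem}
We need Theorem~\ref{thm:bodor} only for structures on $[m]\times\N$ that are invariant under all permutations of the second coordinate.
Such structures are cellular, and hence $\omega$-categorical and monadically stable; see \cite{bodorclass}.

\begin{lemma}\label{lem:temporalclosure}
If a temporal relation $R$ is preserved by $\min$, $\Mi$, $\Mx$ or $\Ll$, then $\overline R$ is preserved by $\min$.
\end{lemma}
\begin{proof}
By continuity it suffices to consider $\bar c=\min(\bar a,\bar b)$ for rational $\bar a,\bar b\in R$ without a common value.
We need $\bar t\in R$ such that $c_i<c_j$ implies $t_i<t_j$.
For the first three operations, apply the operation to $\bar a$ and $\bar b$.
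For $\Ll$, start with any $\bar t\in R$ and go through the values $\gamma$ of $\bar c$ in decreasing order.
Replace $\bar t$ by $\Ll(\bar a-\gamma,\bar t)$ if $\gamma$ occurs in $\bar a$, and by $\Ll(\bar b-\gamma,\bar t)$ otherwise.
By induction, the implication then holds on the coordinates where $\bar c$ is at least $\gamma$.
\end{proof}

\section{Saturation}
We first reduce to the case where nearby points are forced to stay at bounded distance.
\begin{definition}
A reduct is \emph{confined} if it pp-defines a bounded binary relation $B\supseteq\Diff_{(-1,1)}$.
\end{definition}
The proof below adapts the minimal counterexample argument of Pieper \cite[Section~3]{pieper}.
His result does not apply directly, since here the points at finite distance from a given point need not be algebraic over it.
\begin{proposition}\label{prop:confined}
For every reduct $\Gamma$ one of the following holds:
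\begin{enumerate}
\item $\Gamma$ is confined;
\item $\Csp(\Gamma)=\Csp(\Gamma|_\Z)$;
\item there is $L\in\N_{>0}$ such that every satisfiable instance has a solution of diameter at most $L$.
\end{enumerate}
\end{proposition}
\begin{proof}
Order $M=\Q\times\Q$ lexicographically and let $\Succ$ act on the second coordinate.
By quantifier elimination, this is a countable saturated model of the theory of $(\R,<,\Succ)$.
Call the sets $\{q\}\times\Q$ \emph{galaxies}, and interpret the relations of $\Gamma$ in $M$.
By saturation, a map on a finite subset of $M$ that preserves all pp-formulas extends to an endomorphism \cite[Lemma~2.1]{bhm}.

Write $a\sim b$ if $(a,b)$ satisfies a pp-formula that defines a bounded relation in $\Gamma$.
This is an equivalence relation preserved by endomorphisms.
If a bounded pp-definable binary relation $R$ contains a pair with non-integer difference, then $R\circ R^{-1}$ shows that $\Gamma$ is confined.
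So assume that equivalent elements have integer differences.

Call a finite set \emph{scattered} if any two of its elements in the same galaxy are equivalent.
If every finite set has a scattered endomorphic image, then every satisfiable instance has a solution with integer differences within each galaxy.
Placing these groups of values far apart in $\Z$ gives Case~2.

Otherwise, choose a finite set $A$ without a scattered image that meets as few $\sim$-classes as possible, say $m$.
Every image of $A$ again has no scattered image and meets exactly $m$ classes.
By saturation, two inequivalent elements can be mapped to different galaxies, so $m\geq3$.
By minimality, any $m-1$ classes of $A$ can be mapped to pairwise different galaxies.
The remaining class then shares a galaxy with at most one of them.
Replacing $A$ by an image, we may thus assume that one of its classes $A_1$ is alone in its galaxy $G$.
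Let $f$ be an endomorphism that maps the other classes to pairwise different galaxies.

There is $\ell\in\N$ such that every endomorphism maps some two inequivalent elements of $A$ to distance at most $\ell$, since otherwise saturation would give a scattered image.
Increase $\ell$ so that all images of $A_1$ have diameter at most $\ell$.
Translating $G$ by $t\in\Q$ and fixing all other points is an automorphism of $M$.
When we follow it by $f$, the close pair must involve $A_1$.
Hence, for $a\in A_1$ and all $t$, the point $f(a+t)$ is within $2\ell$ of $f(A\setminus A_1)$.
So $f(G)$ lies in finitely many intervals of finite length.
Every satisfiable instance has a solution in $G$ and thus in $f(G)$.
Shortening the gaps between these intervals gives Case~3.
\end{proof}

\section{A general framework}\label{sec:framework}
Let $\Gamma$ be confined by $B$, and let $\lambda$ bound the distances in $B$.
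We develop a finitary version of the theory of model-complete cores \cite{cores}.

A \emph{pp-map} is a map from a finite subset of $\R$ to $\R$ that preserves all pp-definable relations.
If a pp-map sends $\bar a$ to $\bar b$, we write $\bar a\to\bar b$ and call $\bar b$ an \emph{image} of $\bar a$.
Using powers of $B$, we see that every tuple $\bar a$ lies in a bounded pp-definable relation.
As this relation has finitely many cells, there is a least pp-definable relation $\langle\bar a\rangle$ containing $\bar a$.
It consists of the images of $\bar a$.
A projection of $\langle\bar a,\bar a'\rangle$ contains $\langle\bar a\rangle$, so \emph{every pp-map extends to every finite superset of its domain}.
Distances less than $1$ are mapped to distances at most $\lambda$.

Write $\bar a\equiv\bar b$ if $\bar a\to\bar b\to\bar a$.
Call $\bar a$ a \emph{core tuple} if $\bar a\equiv\bar b$ for all its images $\bar b$.
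Every tuple has a core image, namely an image $\bar b$ for which $\langle\bar b\rangle$ has the fewest cells.
Images of core tuples are core tuples, and by the extension property so are their subtuples.

Call $\Gamma$ \emph{collapsing} if some pp-map identifies two distinct points at distance less than $1$.
\begin{lemma}\label{lem:collapse}
If $\Gamma$ is collapsing, then $\Csp(\Gamma)$ is the CSP of a first-order reduct of $(\Z,<)$.
\end{lemma}
\begin{proof}
Let $\Delta$ have domain $\Z$ and the relation $\{\lfloor\bar a\rfloor\mid\bar a\in R\}$ for each relation $R$ of $\Gamma$.
A disjunction over the order types of the fractional parts defines this relation in $(\Z,<)$.
Clearly $\Gamma$ maps homomorphically to $\Delta$.

For the converse, fix $n$, let $k$ be the largest arity, and let $P\subseteq(0,1)$ be a large finite set.
Choose a pp-map $h$ on $[n]+P$ with as few values as possible.
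Distinct values are at distance at least $1$, as otherwise we could identify two of them.
Their diameter is bounded independently of $P$, and hence so is their number.
By the pigeonhole principle there are $P'\subseteq P$ of size $k$ and $g:[n]\to\R$ with $h(i+p)=g(i)$ for all $i\in[n]$ and $p\in P'$.
Every tuple of a relation of $\Delta|_{[n]}$ is the floor of a tuple over $[n]+P'$ in the corresponding relation of $\Gamma$.
Thus $g$ is a homomorphism $\Delta|_{[n]}\to\Gamma$.
\end{proof}

For the rest of this section, assume that $\Gamma$ is not collapsing.
Then a pp-map sends a cluster injectively into an interval of length $\lambda$.
The image therefore meets each coset of $\Z$ in at most $\lambda+1$ points.
It also contains a cluster of any prescribed size, provided that the original cluster is large enough.
Applying this to a core image shows that \emph{every cluster is a core tuple}.

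Write $a\approx b$ if $h(a)-h(b)\in\Z$ for every pp-map $h$ on $\{a,b\}$.
This is an equivalence relation preserved by pp-maps, in particular by translations.
So there is $r\in\N$ with
\[a\approx b\iff a-b\in r\Z.\]
Distinct entries of an image of a cluster are inequivalent, since the image can be mapped back to the cluster.
\begin{definition}
A tuple is \emph{clean} if all of its integer differences lie in $r\Z$.
\end{definition}
\begin{lemma}\label{lem:clean}
Every tuple has a clean image.
If $\bar c$ is a cluster, then every tuple $(\bar c,\bar a)$ has a clean image of the form $(\bar c,\bar a')$.
\end{lemma}
\begin{proof}
Choose an image $\bar b$ with the fewest pairs of coordinates at integer distance, and suppose that $b_1-b_2\in\Z\setminus r\Z$.
Let $A_0,\dots,A_\ell$ be the classes of its entries modulo $\Z$, with $b_1,b_2\in A_0$.
Take a large finite set $E$ of reals so close to $0$ that translating $A_1,\dots,A_\ell$ independently by elements of $E$ does not change the cell of $\bar b$.
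Let $h$ be a pp-map on $A_0\cup\bigcup_{j\geq1}(A_j+E)$ with $h(b_1)-h(b_2)\notin\Z$.
For $a\in A_j$, at most $\lambda+1$ elements $\varepsilon\in E$ put $h(a+\varepsilon)$ in a given coset of $\Z$.
We can therefore choose $\varepsilon_1,\dots,\varepsilon_\ell\in E$ successively so that no integer difference occurs between two of the sets $h(A_0),h(A_1+\varepsilon_1),\dots,h(A_\ell+\varepsilon_\ell)$.
This contradicts the choice of $\bar b$.

For the second statement, take a large cluster $C$.
For every tuple $\bar d$ over $C$ with $\bar d\equiv\bar c$, choose $\bar a_{\bar d}$ with $(\bar c,\bar a)\to(\bar d,\bar a_{\bar d})$.
Let $h$ be a pp-map with clean image on $C$ and all these tuples.
There is a tuple $\bar d$ over $C$ such that $h(\bar d)$ lies in the cell of $\bar c$.
As $\bar d$ is a core tuple, $\bar d\equiv\bar c$.
An automorphism moves $(h(\bar d),h(\bar a_{\bar d}))$ to the required tuple.
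\end{proof}

\section{Symmetric clusters}
Call a confined, non-collapsing reduct \emph{symmetric} if $\bar c\equiv\bar d$ for all clusters $\bar c,\bar d$ of the same length.
In this section $\Gamma$ is symmetric, and we show that Theorem~\ref{thm:bodor} applies.
The first step counts alternations, as is customary for indiscernible sets in NIP theories \cite{simon}.
\begin{lemma}\label{lem:uniquetype}
If $(\bar w,x,y)$ is a core tuple and neither $x$ nor $y$ is $\approx$-equivalent to an entry of $\bar w$, then $(\bar w,x)\equiv(\bar w,y)$.
\end{lemma}
\begin{proof}
We may assume that the tuple is clean, so that $x,y\notin\bar w+\Z$.
Let $q=2|\bar w|$.
Choose disjoint sets $C_0,\dots,C_\ell$, each of size greater than $(q+1)^2$, such that every $C_j\cup C_{j+1}$ is a cluster.
Take $C_0$ so close to $x$ that $(\bar w,c)$ lies in the cell of $(\bar w,x)$ for all $c\in C_0$, and take $C_\ell$ similarly close to $y$.
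Let $h$ be a pp-map with core image on $\bar w$ and these sets.
Color each $c\in\bigcup_jC_j$ by the $\equiv$-class of $(h(\bar w),h(c))$.

Let $\bar c$ be any enumeration of $C_j\cup C_{j+1}$.
By symmetry, a pp-map sends $h(\bar c)$ to an increasing cluster.
Its extension to $h(\bar w)$ preserves the colors, so by (C1) the color changes at most $q$ times along $\bar c$.
In particular, there are at most $q+1$ colors, and one of them occurs more than $q+1$ times.
At most $q$ points have another color, since otherwise an alternating enumeration would have too many changes.
Thus $C_j$ and $C_{j+1}$ have the same majority color.
All of $C_0$ has the color of $(\bar w,x)$, and all of $C_\ell$ has the color of $(\bar w,y)$.
\end{proof}

\begin{proposition}\label{prop:symmetric}
If $\Gamma$ is symmetric, then $\Csp(\Gamma)=\Csp(\Delta)$ for a structure $\Delta$ on some set $[m]\times\N$ that is invariant under all permutations of the second coordinate.
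\end{proposition}
\begin{proof}
First, core tuples have uniformly bounded diameter.
Indeed, let $\bar a$ be one, add a large cluster $C$, and apply a pp-map $h$ with core image.
There are distinct $x,y\in h(C)$ that are inequivalent to all entries of $h(\bar a)$.
Lemma~\ref{lem:uniquetype} gives $(x,h(a_i))\equiv(x,y)\in B$ for all $i$.
Hence $B^{-1}\circ B$ holds on all pairs from $h(\bar a)$, and so on all pairs from $\bar a$.

Consequently, there is a largest $m$ for which some core tuple consists of $m$ distinct $\approx$-equivalent entries.
Call such tuples \emph{blocks}.
A \emph{block sequence} is a core tuple that is a concatenation of pairwise inequivalent blocks.
Every tuple maps into a block sequence: add a translate of a block through each entry and take a core image.
Starting from large clusters, we obtain arbitrarily long block sequences.

Blocks can be exchanged in the following sense.
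If $(\bar w,\bar x,\bar y)$ is a core tuple and $\bar x,\bar y$ are blocks inequivalent to all entries of $\bar w$, then
\begin{equation}\label{eq:exchange}
(\bar w,\bar x)\equiv(\bar w,\bar y^\sigma)\quad\text{for some reordering }\bar y^\sigma\text{ of }\bar y.
\end{equation}
To see this, use Lemma~\ref{lem:uniquetype} and extend $(\bar w,x_1)\to(\bar w,y_1)$ to $(\bar w,\bar x)\to(\bar w,\bar x')$.
In a core image of $(\bar w,\bar x',\bar y)$, the last two tuples have the same entries by the maximality of $m$.

Let $k\geq2$ bound the arities of $\Gamma$, and let $n\geq2k+3$.
By Ramsey's theorem there is a block sequence $(\bar z_1,\dots,\bar z_n)$ whose subsequences of any given length share a cell.
Let $\bar w$ consist of the blocks with indices $1,\dots,k$ and $k+4,\dots,2k+3$.
By \eqref{eq:exchange},
\begin{equation}\label{eq:swap}
(\bar w,\bar z_{k+2},\bar z_{k+1})\equiv(\bar w,\bar z_{k+2},\bar z_{k+3}^\sigma)
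\end{equation}
for some $\sigma$.
Omitting $\bar z_{k+2}$ gives $(\bar w,\bar z_{k+3})\equiv(\bar w,\bar z_{k+1})\equiv(\bar w,\bar z_{k+3}^\sigma)$.
So applying $\sigma$ to any one block of a subsequence of length $k$ preserves its $\equiv$-class.
If we keep only $k-2$ blocks of $\bar w$ in \eqref{eq:swap}, we may therefore delete $\sigma$.
This shows that exchanging two adjacent blocks in a subsequence of length $k$ preserves its $\equiv$-class.
Hence all lists of $k$ distinct blocks are $\equiv$-equivalent.

The substructure of $\Gamma$ on the sequence is thus a structure $\Delta_n$ on $[m]\times[n]$ that is invariant under all permutations of $[n]$.
It is determined by its restriction to $[m]\times[k]$.
So infinitely many $\Delta_n$ are restrictions of a single invariant structure $\Delta$ on $[m]\times\N$, and every finite substructure of $\Delta$ embeds into $\Gamma$.

Conversely, let $\bar a$ be a block sequence with $\ell$ blocks, and take one of these $\Delta_n$ with $n\geq2\ell$.
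In a core image of $(\bar a,\bar z_1,\dots,\bar z_n)$, at least $\ell$ of the last $n$ blocks are inequivalent to the first $\ell$.
Applying \eqref{eq:exchange} $\ell$ times maps $\bar a$ into $\Delta_n$.
\end{proof}

\section{Hard cases}
In this section $\Gamma$ is confined, not collapsing, and not symmetric.
We show that $\Csp(\Gamma)$ is $\Np$-hard unless all pp-maps are increasing.
We would like to apply Theorem~\ref{thm:bk} on a short interval, but such an interval need not be pp-definable, even with parameters.
The next lemma shows that finitely many integer translates of it can take its place.
Its last item resembles the insertion property of indiscernible sequences in distal theories \cite{simon}.

Since $\Gamma$ is not symmetric, exchanging two adjacent entries of some increasing cluster changes its $\equiv$-class.
Hence, for all sufficiently large $n$,
\begin{equation}\label{eq:rigid}
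\begin{gathered}
\text{exchanging two adjacent entries of an increasing cluster changes its $\equiv$-class}\\
\text{whenever at least $n-1$ further entries lie on either side.}
\end{gathered}
\end{equation}
For an increasing cluster $\bar c$ of length $2n$ and a point $x$ of its middle gap $J=(c_n,c_{n+1})$, let
\[H_n=\{m\in\Z\mid(\bar c,x)\to(\bar c,x+m)\}.\]
These sets are finite, contain $0$, do not depend on $\bar c$ and $x$, and decrease with $n$.
Fix $n$ so large that \eqref{eq:rigid} holds and $H_n$ has reached its final value $H$.
\begin{lemma}\label{lem:insertion}
The following hold.
\begin{enumerate}
\item If $(\bar d,x)$ is a cluster and $m\in H$, then $(\bar d,x)\equiv(\bar d,x+m)$.
\item For $\bar c$ and $x\in J$ as above, if $(\bar c,y)$ is a clean image of $(\bar c,x)$, then $y\in J+H$.
\item If $(\bar d,\bar x)$ is a cluster and $\bar m\in H^{|\bar x|}$, then $(\bar d,\bar x+\bar m)\to(\bar d,\bar x)$.
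\end{enumerate}
\end{lemma}
\begin{proof}
For Item~1, enlarge $\bar d$ to a long cluster with $x$ in its middle gap.

For Item~2, the point $y$ is inequivalent to all entries of $\bar c$, so $y\notin\bar c+\Z$.
Suppose that $y\notin J+\Z$.
Then deleting $c_n$ from $(\bar c,y)$ and deleting $c_{n+1}$ from it give tuples in the same cell.
The corresponding subtuples of $(\bar c,x)$ are therefore $\equiv$-equivalent, contradicting \eqref{eq:rigid}.
Thus $y\in J+\Z$, and so $y\in J+H$ by the definition of $H$.

We prove Item~3 by induction on $\ell=|\bar x|$.
Choose $\bar c$ with $x_\ell\in J$ so close to $x_\ell$ that $\bar e=(\bar d,\bar c,x_1,\dots,x_{\ell-1})$ is a cluster with no entry in $J$.
By induction and Lemma~\ref{lem:clean}, the tuple $(\bar d,\bar c,\bar x+\bar m)$ has a clean image $(\bar e,y)$.
By Item~1 we have $(\bar c,x_\ell)\to(\bar c,x_\ell+m_\ell)\to(\bar c,y)$, so $y\in x'+H$ for some $x'\in J$.
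Item~1 gives $(\bar e,y)\equiv(\bar e,x')$, and the latter tuple lies in the cell of $(\bar e,x_\ell)$.
\end{proof}

Given pp-definable relations $P(x,\bar w)$ and $Q(x,\bar w)$, call a cluster $(a,b)$ \emph{witnessed} if, for some $\bar w$, the relation $P(\cdot,\bar w)$ holds on a neighborhood of $a$ and $Q(\cdot,\bar w)$ holds on a neighborhood of $b$.
\begin{lemma}\label{lem:twosided}
If $P$ and $Q$ are disjoint, and both an increasing and a decreasing pair are witnessed, then $\Csp(\Gamma)$ is $\Np$-hard.
\end{lemma}
\begin{proof}
Let $\ell=|\bar w|+1$ and $k=2\ell$, and let $V(\bar x,\bar y)$ be the $k$-ary relation defined by
\[\exists\bar w\bigwedge_{i\in[\ell]}\big(P(x_i,\bar w)\land Q(y_i,\bar w)\big).\]
It contains every cluster in which all $x_i$ precede all $y_j$, and every cluster in which all $y_j$ precede all $x_i$.
It contains no cluster with $x_1<y_1<\dots<x_\ell<y_\ell$.
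Otherwise, by (C1), two adjacent entries would have the same cell over $\bar w$, contradicting disjointness.

Fix $\bar c$ and $J$ as above, and define $p:J+H\to J$ by $p(x+m)=x$.
The relation
\[\widetilde V=\{(\bar u,\bar v)\in J^{2k}\mid u_i<p(z_i)<v_i\text{ for all }i,\text{ for some }\bar z\in V\cap(J+H)^k\}\]
is temporal.
We reduce $\Csp(J,<,\widetilde V)$ to $\Csp(\Gamma)$.
Pick $x<x'$ in $J$ and write $y\prec y'$ for $(\bar c,y,y')\in\langle\bar c,x,x'\rangle$.
Given an instance, introduce variables for $\bar c$, constrained by $\langle\bar c\rangle$.
Replace $<$ by $\prec$, and replace $\widetilde V(\bar u,\bar v)$ by $V(\bar z)\land\bigwedge_iu_i\prec z_i\prec v_i$ with fresh variables $\bar z$.

A solution of the original instance extends to one of the new instance by Lemma~\ref{lem:insertion}(1).
Conversely, suppose that the new instance is satisfiable.
Since $\bar c$ is a core tuple, Lemma~\ref{lem:clean} gives a clean solution in which the variables for $\bar c$ take the values $\bar c$.
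Consider values $y\prec y'$ of this solution.
They lie in $J+H$ by Lemma~\ref{lem:insertion}(2), and $p(y)\neq p(y')$ because $y\not\approx y'$.
Lemma~\ref{lem:insertion}(3) gives $p(y)\prec p(y')$, and then $p(y)<p(y')$ by \eqref{eq:rigid}.
Hence applying $p$ yields a solution of the original instance.

By Theorem~\ref{thm:bk} and Lemma~\ref{lem:temporalclosure}, it remains to show that the closure of $\widetilde V$ is preserved by neither $\min$ nor $\max$.
Suppose that it is preserved by $\min$; the other case is dual.
Let $\bar q\in J^k$ be any cluster.
Each coordinate $i$ is the least one in some cluster in $V$, so there is $\bar z^i\in V\cap J^k$ with $\bar z^i\geq\bar q$ and equality at $i$.
The tuples $(\bar z^i,\bar z^i)$ lie in the closure of $\widetilde V$, and hence so does their minimum $(\bar q,\bar q)$.
Thus $p(\bar z)$ has the order type of $\bar q$ for some $\bar z\in V\cap(J+H)^k$.
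By Lemma~\ref{lem:insertion}(3), $\bar q\in V$.
This is a contradiction when $\bar q$ is alternating.
\end{proof}

\begin{proposition}\label{prop:increasing}
If $\Gamma$ is confined, not collapsing and not symmetric, then $\Csp(\Gamma)$ is $\Np$-hard or every pp-map is strictly increasing.
\end{proposition}
\begin{proof}
The relation $S=\langle0,\frac12\rangle$ is a single $\equiv$-class, contains $\Diff_{(0,1)}$, and is irreflexive.
If $S\subseteq{<}$, then subdividing intervals shows that all pp-maps are strictly increasing.
Otherwise $S$ has a closed walk, and there is a least $k\geq1$ such that $S^k$ meets $S^{-1}$.
Then $S^{-1}\subseteq S^k$.

Suppose that $k=1$.
Take an increasing cluster $\bar w$ of length $2n-1$ and points $a<w_n<b$ close to $w_n$.
The $\equiv$-classes $P=\langle a,\bar w\rangle$ and $Q=\langle b,\bar w\rangle$ are disjoint by \eqref{eq:rigid}, and $(a,b)$ is witnessed.
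Since $(a,b)\to(b,a)$, the cluster $(a,b,\bar w)$ has a clean image $(b,a,\bar w')$.
This image is generic, so $(b,a)$ is witnessed as well.

Suppose that $k>1$.
Let $P(x,w)$ be $S(x,w)$ and let $Q(x,w)$ be $S^{k-1}(w,x)$.
These are disjoint by the minimality of $k$.
For every cluster $(a,b)$, increasing or decreasing, there is an $S$-walk of length $k$ from $a$ to $b$.
By Lemma~\ref{lem:clean} there is a clean one.
Its consecutive vertices have non-integer differences, so its endpoints can be moved slightly.
Hence $(a,b)$ is witnessed.

In both cases Lemma~\ref{lem:twosided} applies.
\end{proof}

\section{PP-Defining intervals}
Over the integers, the classification reduces to reducts that pp-define $\Succ$ \cite{bmm,pieper}.
Here we must allow for reducts with only strict inequalities, so we aim for open intervals.
\begin{definition}
A reduct is \emph{calibrated} if it pp-defines $\Diff_{(j,j+1)}$ for every $j\in\Z$.
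\end{definition}
\begin{proposition}\label{prop:calibrated}
Let $\Gamma$ be a confined reduct all of whose pp-maps are strictly increasing.
Then $\Csp(\Gamma)$ is the CSP of a first-order reduct of $(\Z,<)$ or of a calibrated reduct.
\end{proposition}
\begin{proof}
Write $\langle0,\frac12\rangle=\Diff_T$ and $s=\sup T\in\N_{>0}$.
Two points at distance less than $s$ lie between two points whose distance is in $T$.
So every pp-map sends them to distance less than $s$, and some pp-map sends them to distance less than $1$.

Suppose first that some pp-map sends a distance greater than $s$ to a distance at most $s$.
By strict monotonicity, it sends a distance in $(s,s+1)$ to one less than $s$.
Hence every distance less than $s+1$ can be made less than $s$.
For $j\geq1$, a distance less than $(j+1)s$ is a sum of $j+1$ distances less than $s$, and can thus be made less than $js+1$.
It is then a sum of one distance less than $s+1$ and $j-1$ distances less than $s$, and can be made less than $js$.
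By induction, every finite set maps onto a cluster.
So $\Csp(\Gamma)$ is the CSP of the temporal structure $\Gamma|_{(0,1)}$, whose order types define a first-order reduct of $(\Z,<)$ with the same CSP.

Otherwise, subdivision shows that pp-maps preserve $x-y<js$ and $x-y>js$ for all $j\in\Z$.
For $u\in\R$ define
\[\sigma_u(u+js+t)=js+t/s\qquad(j\in\Z,\ 0<t<s).\]
This partial map preserves the formulas $x-y<js$ and their negations.
We claim that
\begin{equation}\label{eq:squeeze}
\bar a\to\sigma_u(\bar a)\quad\text{for every clean }\bar a\text{ with no entry in }u+s\Z.
\end{equation}
Choose $u<v<w<u+s$ such that all entries lie in $(v,w)+s\Z$, and a pp-map $h$ with $0<h(v)<h(w)<1$.
Then $h$ sends the entries in $(v,w)+js$ into $(0,1)+js$.
A difference of $\bar a$ that lies in $s\Z$ also lies in $r\Z$, so it remains an integer and is therefore unchanged.
Every other difference stays between the same two multiples of $s$.
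Thus $h(\bar a)$ and $\sigma_u(\bar a)$ have the same integer parts and the same order of fractional parts, proving \eqref{eq:squeeze}.

Let $D$ be a positive multiple of $s$ that bounds the constants in the definitions of the relations of $\Gamma$.
Split each tuple into \emph{groups} at its gaps of length greater than $D$.
A \emph{variant} of the tuple is obtained by changing these gaps to other lengths greater than $D$.
For each relation $R$ of $\Gamma$ let
\[R'=\{\bar a\mid\sigma_u(\bar b)\in R\text{ for all variants }\bar b\text{ of }\bar a\text{ and all }u\notin\bar b+s\Z\}.\]
By (C3), whether $\sigma_u(\bar b)\in R$ depends only on the order of the groups and the cells of their images under $\sigma_u$.
In a variant, the groups can be positioned independently modulo $s$.
So membership in $R'$ depends only on the ordered partition into groups and on the formulas $x-y<js$ that hold within each group.
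As groups have bounded diameter, $R'$ is a Boolean combination of such formulas.

Every clean $\bar a\in R$ lies in $R'$.
Indeed, each variant $\bar b$ lies in $R$.
Translating its groups slightly makes it clean and does not change whether $\sigma_u(\bar b)\in R$, so \eqref{eq:squeeze} applies.

Let $\Delta$ have the relations $R'$.
Clean solutions in $\Gamma$ are solutions in $\Delta$, and a suitable $\sigma_u$ turns a solution in $\Delta$ into one in $\Gamma$.
Hence $\Csp(\Delta)=\Csp(\Gamma)$.
Take a pp-definition of $\langle0,js+s/2\rangle$ in $\Gamma$.
In $\Delta$ it defines a non-empty relation, which is contained in $\Diff_{(js,(j+1)s)}$, as we see by applying $\sigma_u$.
Being definable in $(\R,<,\Diff_s)$, it equals $\Diff_{(js,(j+1)s)}$.
Dividing by $s$ turns $\Delta$ into a calibrated reduct.
\end{proof}

\section{Tractable cases}
Let $\Gamma$ be calibrated.
It pp-defines $\Diff_{(i,j)}$ for all integers $i<j$, by composition, and it pp-defines the cell of every generic tuple.
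In particular, $\Gamma$ is confined and not collapsing, so $r$ and cleanness are defined as in Section~\ref{sec:framework}.
\begin{observation}\label{obs:perturb}
The relation $\Diff_m$ is pp-definable for every $m\in r\Z$.
If $R$ is pp-definable and $\bar a\in R$, then arbitrarily close to $\bar a$ there are clean tuples in $R$ that retain all differences of $\bar a$ lying in $r\Z$.
\end{observation}
\begin{proof}
A pp-map keeps each non-integer difference between the same two integers.
It sends an integer difference $m$ into $(m-1,m+1)$, and hence to $m$ if $m\in r\Z$.
Thus $\Diff_m=\langle0,m\rangle$ for $m\in r\Z$.
If $\bar b$ is a clean image of $\bar a$, then $\bar a+\varepsilon(\bar b-\bar a)$ lies in the cell of $\bar b$ for all $0<\varepsilon\leq1$.
\end{proof}

\begin{definition}
The \emph{local structure} $\Gamma^\loc$ is the temporal structure on $(0,1)$ whose relations are the restrictions of all relations pp-definable in $\Gamma$.
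\end{definition}
For the rest of this section we assume that $\Gamma^\loc$ is preserved by $\min$, $\Mi$, $\Mx$ or $\Ll$.
Our goal is to show that $\Csp(\Gamma)\in\Ptime$.

For an instance with $n$ variables, let $N$ be as in Lemma~\ref{lem:sampling}.
By that lemma and Observation~\ref{obs:perturb}, a satisfiable instance has a clean solution over $\frac1n\Z\cap[0,N)$.
We regard each constraint as a pp-definable relation on distinct variables.
The algorithms will test single constraints together with additional linear equations and inequalities.
Such tests take polynomial time because the number of variables involved is bounded.

\subsection{Local and global}
The next proposition is an analogue for $\min$ of the Tietze--Nakajima theorem that closed, connected, locally convex sets are convex.
We obtain connectedness by passing from a relation to the set of boxes that meet it.
\begin{proposition}\label{prop:global}
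For every pp-definable relation $R$, the closure $\overline R$ is preserved by $\min$.
\end{proposition}
\begin{proof}
Let $k$ be the arity of $R$, and let
\[Z=\{(\bar u,\bar v)\in\R^{2k}\mid u_i<z_i<v_i\text{ for all }i,\text{ for some }\bar z\in R\}.\]
For $\bar m\in\Z^{2k}$, the set $(Z-\bar m)\cap(0,1)^{2k}$ is a relation of $\Gamma^\loc$, since its definition involves only bounded strict differences.
By Lemma~\ref{lem:temporalclosure} and translation invariance, $\overline Z$ is preserved by $\min$ inside every cube $\bar m+(t,t+1)^{2k}$ with $t\in\R$.

Two points at distance less than $\delta=1/(2k)$ in the maximum norm lie in a common such cube: choose $t$ modulo $1$ outside the $2k$ intervals spanned by their corresponding coordinates.
It follows that $\overline Z$ contains the minimum of every finite sequence in $\overline Z$ whose steps are shorter than $\delta$.
Indeed, the minima of consecutive terms form a shorter sequence of the same kind with the same minimum.

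Let $\bar a,\bar b\in R$.
The segments from $(\bar a,\bar a)$ to $(\min(\bar a,\bar b),\max(\bar a,\bar b))$ and from there to $(\bar b,\bar b)$ lie in $\overline Z$.
Add a large constant to all coordinates of this path, and connect its ends to $(\bar a,\bar a)$ and $(\bar b,\bar b)$ by translations.
Every point of the new path lies in $\overline Z$ and dominates $(\bar a,\bar a)$ or $(\bar b,\bar b)$.
A fine subdivision of the path thus gives $(\bar c,\bar c)\in\overline Z$ for $\bar c=\min(\bar a,\bar b)$.
Hence $\bar c\in\overline R$, and the statement follows by continuity.
\end{proof}

It remains to understand which boundary points belong to a relation.
There are two cases.
\begin{definition}
The reduct $\Gamma$ is \emph{flexible} if, for every pp-definable $R$ of arity at least $2$, the set $R_{\neq}=\{\bar a\in R\mid a_1\neq a_2\}$ is empty or dense in $R$.
\end{definition}
\begin{lemma}\label{lem:localwitness}
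If $\Gamma$ is not flexible, then some pp-definable relation $U$ contains tuples $\bar s,\bar t$ of diameter less than $1$ such that $t_1<t_2$, while $x_1=x_2$ for all $\bar x\in U$ near $\bar s$.
In this case $\Gamma^\loc$ is not preserved by $\Ll$.
\end{lemma}
\begin{proof}
Let $R_{\neq}$ be non-empty and not dense in $R$.
The set $\overline R$ is connected, since $t\mapsto\min(\bar a,\bar b+t)$ joins a translate of $\bar b$ to $\bar a$.
So the closure of $R_{\neq}$ is not open in $\overline R$.
Hence there are arbitrarily close $\bar a\in R$ and $\bar b\in R_{\neq}$ such that $\bar a$ is not a limit of tuples from $R_{\neq}$.
After a translation, both lie in $\bar m+(0,1)^k$ for an integer tuple $\bar m$ with $m_1=m_2=0$.
Let $U(x_1,x_2,(u_i,v_i)_{i>2})$ be defined by
\[\exists x_3\dots x_k\Big(R(\bar x)\land\bigwedge_{i>2}\big(0<x_i-m_i-u_i<1\ \land\ 0<v_i-x_i+m_i<1\big)\Big).\]
Take $\bar s=(a_1,a_2,(a_i-m_i-\varepsilon,a_i-m_i+\varepsilon)_{i>2})$ for small $\varepsilon>0$, and define $\bar t$ from $\bar b$ in the same way.
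Exchange the first two coordinates if necessary.

If $\Ll$ preserved $\Gamma^\loc$, then $U$ would contain the tuples of diameter less than $1$ that are ordered lexicographically by $(s_i,t_i)$.
These include $\bar s+\eta\bar t$ for all small $\eta>0$, a contradiction.
\end{proof}

\subsection{Flexible reducts}
Assume that $\Gamma$ is flexible.
We describe its relations by shifted versions of the $\Ll$-Horn clauses of Bodirsky and K\'ara \cite{bkfast}.
Like their algorithm, ours repeatedly detects equations that are forced by the instance.
\begin{lemma}\label{lem:dense}
A non-empty pp-definable relation $R$ either implies an equation $x_i=x_j+m$ with $i\neq j$ and $m\in r\Z$, or its generic tuples are dense in it.
\end{lemma}
\begin{proof}
In an open set meeting $R$, choose $\bar a\in R$ with the fewest pairs of coordinates at integer distance.
Small perturbations create no new such pairs, so $\bar a$ is clean by Observation~\ref{obs:perturb}.
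Suppose that $a_i=a_j+m$ with $m\in r\Z$ and that $R$ does not imply this equation.
Shift coordinate $j$ using $\Diff_m$ and apply flexibility.
This gives a nearby tuple of $R$ with fewer such pairs, a contradiction.
\end{proof}

A \emph{clause} is an inequality $x_0\geq\min_{i\in I}(x_i+k_i)$ on distinct variables with $k_i\in\Z$; any coordinate may play the role of $x_0$.
It is \emph{prime} for $R$ if $R$ implies it, but implies no clause obtained by shrinking $I$.
A tuple satisfies it \emph{strictly} if the inequality is strict, and \emph{tightly} if $x_0=x_i+k_i$ for \emph{all} $i\in I$.
The first item below is a form of tropical separation \cite{ds}.
\begin{lemma}\label{lem:clauses}
Let $R$ be pp-definable and contain a generic tuple.
\begin{enumerate}
\item Every generic $\bar a\notin R$ of diameter less than an integer $L$ violates a prime clause of $R$ with all $|k_i|\leq L$.
\item Every clean $\bar a\in R$ satisfies every prime clause of $R$ strictly or tightly.
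\end{enumerate}
\end{lemma}
\begin{proof}
For Item~1, we have $\bar a\notin\overline R$ because the cell of $\bar a$ is open.
By Proposition~\ref{prop:global}, there is a coordinate, say $0$, such that no $\bar b\in R$ satisfies $\bar b\geq\bar a$ and $b_0=a_0$.
By translation and (C2), no $\bar b\in R$ satisfies $b_i-b_0>\lfloor a_i-a_0\rfloor$ for all $i\neq0$.
Thus $R$ implies $x_0\geq\min_{i\neq0}(x_i-\lfloor a_i-a_0\rfloor)$.
The tuple $\bar a$ violates this clause and all its subclauses.

For Item~2, suppose that $\bar a$ satisfies a prime clause neither strictly nor tightly.
Then $I'=\{i\in I\mid a_0=a_i+k_i\}$ is a non-empty proper subset of $I$, and $a_0<a_i+k_i$ for $i\in I\setminus I'$.
Since $\bar a$ is clean, we can shift coordinates by elements of $r\Z$ and assume that $k_i=0$ for $i\in I'$.
Near $\bar a$, the relation $R$ then implies $x_0\geq\min_{i\in I'}x_i$.

We claim that $\Diff_{[0,1)}$ is pp-definable.
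Choose a minimal subset of $I'$, say $[\ell]$, such that $R$ implies $x_0\geq\min_{i\in[\ell]}x_i$ on some open box around $\bar a$.
Take the box small, with a generic tuple of endpoints.
Intersect $R$ with the box, project to the coordinates $0,\dots,\ell$, and let $W$ be the union of the cells that meet this projection.
Then $W$ is pp-definable, by quantifying the endpoints over their cell.
Its tuples have diameter less than $1$, it contains the constant tuples, and $x_0$ is never its unique least coordinate.

By minimality and Lemma~\ref{lem:dense}, for every $j\in[\ell]$ the relation $W$ contains a cluster in which $x_j$ is least and $x_0$ is second.
Let $\bar q$ be any cluster of length $\ell+1$ whose least entry is not $q_0$.
For each coordinate, some tuple of $W$ dominates $\bar q$ with equality at that coordinate.
For $j\in[\ell]$, use the cluster in which $x_j$ is least.
For $0$, use that cluster for some $j$ with $q_j<q_0$.
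So $\bar q\in\overline W$ by Proposition~\ref{prop:global}, and $\bar q\in W$ as $\bar q$ is generic.
Now consider
\[\bigwedge_{i\in[\ell]}W(y_i,y_0,\dots,y_{i-1},y_{i+1},\dots,y_\ell).\]
This relation contains the constant tuples, and its generic tuples are exactly the clusters with least entry $y_0$.
They are dense by Lemma~\ref{lem:dense}.
Its projection to $(y_0,y_1)$ is therefore $\Diff_{[0,1)}$, which proves the claim.

By primality and Lemma~\ref{lem:dense}, there is a generic $\bar b\in R$ with $b_0<b_i$ for all $i\in I'$.
For large $L$, the pp-definable relation $R(\bar x)\land\bigwedge_{i\in I'}\Diff_{[0,1)}^L(x_0,x_i)$ contains $\bar a$ and $\bar b$.
By Lemma~\ref{lem:dense} it contains generic tuples arbitrarily close to $\bar a$.
These satisfy $x_0<\min_{i\in I'}x_i$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:flexible}
If $\Gamma$ is flexible, then $\Csp(\Gamma)\in\Ptime$.
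\end{proposition}
\begin{proof}
Add the constraints $\Diff_{(-N,N)}(x,y)$ for all pairs of variables.
We maintain a set $E$ of equations $x=y+m$ that hold in every clean solution.
It is initially empty and is kept closed under consequences, so it partitions the variables into classes.
We reject if $E$ becomes inconsistent or contains an equation with $m\notin r\Z$ or $|m|\geq N$.

For each constraint, impose the equations of $E$ on its variables and keep one of its variables from each class.
If a resulting relation is empty, reject.
If one implies an equation as in Lemma~\ref{lem:dense}, add it to $E$ and start again.
Otherwise, all resulting relations contain generic tuples.
Let $\Psi$ be the set of their prime clauses with constants of absolute value at most $N$.
It can be computed in polynomial time by trying all candidates.

Call $\Psi'\subseteq\Psi$ \emph{feasible} if some solution of $E$ satisfies all its clauses strictly.
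This can be tested in polynomial time.
By Lemma~\ref{lem:sampling} it suffices to search $\frac1n\Z\cap[0,(N+1)n)$.
Write each equation as two weak inequalities, start with all variables at $0$, and raise the left-hand variable of a violated inequality by $\frac1n$ for as long as possible.
Every solution over this set dominates the current assignment throughout.

If $\Psi$ is feasible, accept.
To justify this, take a strict solution and translate the classes slightly, so that no integer difference occurs between different classes.
The clauses of the added constraints keep the diameter below $N$.
By Lemma~\ref{lem:clauses}(1), the assignment satisfies all constraints.

Otherwise, compute a minimal infeasible $\Psi_0\subseteq\Psi$, which is non-empty.
We claim that every clean solution $\bar s$ of the instance satisfies all of $\Psi_0$ tightly.
If not, then by Lemma~\ref{lem:clauses}(2) it satisfies some $C\in\Psi_0$ strictly.
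Let $\bar t$ witness that $\Psi_0\setminus\{C\}$ is feasible, and consider $(1-\varepsilon)\bar s+\varepsilon\bar t$ for small $\varepsilon>0$.
This assignment satisfies $E$.
Clauses that $\bar s$ satisfies strictly remain strict.
All other clauses of $\Psi_0$ are tight for $\bar s$ and strict for $\bar t$, so they become strict.
This contradicts infeasibility and proves the claim.

Thus any clause of $\Psi_0$ yields an equation between two different classes.
Add it to $E$ and start again.
There are at most $n$ rounds.
\end{proof}

\subsection{Non-flexible reducts}
Now assume that $\Gamma$ is not flexible.
By Lemma~\ref{lem:localwitness}, the structure $\Gamma^\loc$ is preserved by $\min$, $\Mi$ or $\Mx$.
We combine the free sets of \cite{bk} with the iterative improvement of bounds used for max-atoms \cite{bezem}.
\begin{lemma}\label{lem:genericmin}
Let $R$ be pp-definable and let $\bar a,\bar b\in R$ be clean with $a_i-b_j\notin\Z$ for all $i,j$.
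Then $\min(\bar a,\bar b)$ is a clean tuple of $R$.
\end{lemma}
\begin{proof}
Consider finitely many conditions of the form $f(\bar p,\bar q)\in Q$, where $Q$ is pp-definable and $\bar p,\bar q\in Q$.
Here $f$ is an unknown real function on the finitely many pairs $(p_i,q_i)$ involved.
The functions satisfying these conditions form a pp-definable relation that contains both projections.
By Proposition~\ref{prop:global}, there are such functions arbitrarily close to $\min$.

For $\alpha<\beta<\beta'$, we can add conditions that force $f(\alpha,\beta)=f(\alpha,\beta')$ whenever $f$ is close enough to $\min$.
By subdivision, assume that $\beta'-\beta<1$.
Move the tuples of Lemma~\ref{lem:localwitness} within their cells so that $s_1=s_2=\alpha$, $t_1=\beta$, $t_2=\beta'$, and all entries of $\bar s$ are below all entries of $\bar t$.
Then $f(\bar s,\bar t)$ is close to $\bar s$, so the condition $f(\bar s,\bar t)\in U$ has the desired effect.
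In the same way we can force $f(\beta,\alpha)=f(\beta',\alpha)$.

Let $\bar c=\min(\bar a,\bar b)$ and impose $f(\bar a,\bar b)\in R$.
Suppose that $c_i-c_j=m\in\Z$.
Both entries come from the same tuple, say $\bar a$.
Then $m\in r\Z$, and both $b_j$ and $b_i-m$ exceed $a_j$.
Using $\Diff_m$ and the preceding paragraph, we can force
\[f(a_i,b_i)=f(a_j,b_i-m)+m=f(a_j,b_j)+m.\]
Do this for all such pairs.
Then $f(\bar a,\bar b)$ is close to $\bar c$ and retains its integer differences, so it lies in the cell of $\bar c$.
\end{proof}

\begin{definition}
Let $R\subseteq\R^k$ be non-empty and pp-definable, let $\bar v\in\R^k$, and let $\rho$ be a coset of $r\Z$ in $\R$.
A set $I\subseteq\{i\mid v_i\in\rho\}$ is \emph{$\rho$-free} for $(R,\bar v)$ if some $\bar a\in R$ satisfies $a_i=v_i$ for $i\in I$ and $a_i>v_i$ for $i\notin I$.
A set is \emph{free} if it is $\rho$-free for some $\rho$.
\end{definition}
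The empty set is always free.
By Observation~\ref{obs:perturb} and a small translation, the witness $\bar a$ can be chosen clean.
\begin{lemma}\label{lem:boolean}
The $\rho$-free sets for $(R,\bar v)$ are closed under union, intersection or symmetric difference if $\Gamma^\loc$ is preserved by $\min$, $\Mi$ or $\Mx$, respectively.
\end{lemma}
\begin{proof}
Translate so that $\rho=r\Z$.
Let $I,J$ be $\rho$-free with clean witnesses $\bar a,\bar b$, and let $K$ be the result of the set operation.
We may assume that $I$, $J$ and $K$ are non-empty.
For small $\delta>0$, Lemma~\ref{lem:genericmin} shows that $\min(\bar a,\bar b+\delta)$ and $\min(\bar b,\bar a+\delta)$ are again witnesses.
So we may assume that $a_i-v_i$ and $b_i-v_i$ lie in $[0,\frac12]$ for all $i\in I\cup J$.
For a large integer $L$, let $W(u,(x_i)_{i\in I\cup J})$ be pp-defined by
\[\exists\bar z\Big(R(\bar z)\land\bigwedge_{i\in I\cup J}z_i=x_i+v_i\land\bigwedge_{j\notin I\cup J}\lfloor v_j\rfloor<z_j-u<L\Big).\]
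For small $\eta>0$, it contains $(\eta,(a_i-v_i)_i)$ and $(\eta,(b_i-v_i)_i)$.
These tuples have diameter less than $1$ and attain their minimum $0$ exactly on $I$ and $J$, respectively.
Applying the operation that preserves $\Gamma^\loc$ gives a tuple of $W$ that attains its minimum exactly on $K$.
Translate this minimum to $0$.
The corresponding $\bar z\in R$ satisfies $z_i=v_i$ on $K$, satisfies $z_i>v_i$ on the rest of $I\cup J$, and satisfies $z_j>\lfloor v_j\rfloor$ elsewhere.
By (C2) with $t=0$, we can achieve $z_j>v_j$ on these last coordinates too.
\end{proof}

\begin{lemma}\label{lem:assemble}
Let $I_1,\dots,I_\ell$ be free sets for $(R,\bar v)$ that cover all coordinates, and let $\iota_i=\min\{j\mid i\in I_j\}$.
Then $\bar v+\varepsilon\bar\iota\in R$ for all sufficiently small $\varepsilon>0$.
\end{lemma}
\begin{proof}
Let $\bar a^j$ be a clean witness for $I_j$.
For small $\varepsilon>0$, no integer difference occurs between two of the tuples $\bar a^j+j\varepsilon$, and their minimum is $\bar v+\varepsilon\bar\iota$.
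Apply Lemma~\ref{lem:genericmin} repeatedly.
\end{proof}

\begin{proposition}\label{prop:nonflexible}
If $\Gamma$ is not flexible, then $\Csp(\Gamma)\in\Ptime$.
\end{proposition}
\begin{proof}
Reject if some constraint is empty.
We maintain an assignment $v$, initially zero, such that $v\leq s$ for every clean solution $s$ over $\frac1n\Z\cap[0,N)$.
For a variable $x$, let $\rho=v(x)+r\Z$.
A \emph{support} of $x$ is a set of variables that contains $x$ and whose restriction to each constraint is $\rho$-free for that constraint and $v$.
By Lemma~\ref{lem:boolean}, finding a support is a Boolean CSP of bounded arity that is dual Horn, Horn or affine.
It can therefore be solved in polynomial time \cite{schaefer}.

If some $x$ has no support, increase $v(x)$ by $\frac1n$.
To check the invariant, suppose that $s$ is a solution as above with $s(x)=v(x)$.
Then
\[\{y\mid s(y)=v(y)\text{ and }s(y)-s(x)\in\Z\}\]
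is a support of $x$.
Its values lie in $\rho$ because $s$ is clean, and applying (C2) to $s$ with $t=s(x)$ gives the witnesses.
So the increase is safe.

Reject if a value reaches $N$.
If every variable has a support, list these supports in any order.
Lemma~\ref{lem:assemble}, applied to each constraint with this same list, yields a solution, and we accept.
There are at most $n^2N$ increases.
\end{proof}

\section{Classification}
We can now assemble the classification.
\begin{theorem}\label{thm:calibrated}
Let $\Gamma$ be a calibrated reduct.
If $\Gamma^\loc$ is preserved by one of $\min$, $\Mi$, $\Mx$, $\Ll$ and their duals, then $\Csp(\Gamma)\in\Ptime$.
Otherwise $\Csp(\Gamma)$ is $\Np$-complete.
\end{theorem}
\begin{proof}
Negating all tuples preserves the CSP and exchanges the operations with their duals.
So the first statement follows from Propositions~\ref{prop:flexible} and~\ref{prop:nonflexible}.
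Otherwise, by Theorem~\ref{thm:bk}, the order together with at most eight further relations of $\Gamma^\loc$ has an $\Np$-hard CSP.
To reduce it to $\Csp(\Gamma)$, add a variable $o$ and the constraints $\Diff_{(0,1)}(o,x)$ for all original variables $x$, and insert the pp-definitions.
Membership in $\Np$ is Lemma~\ref{lem:sampling}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite-signature first-order reduct of $(\Q,<,\Succ)$.
Then $\Csp(\Gamma)$ is in $\Ptime$ or $\Np$-complete.
More precisely, $\Csp(\Gamma)=\Csp(\Delta)$ for a structure $\Delta$ of one of the following kinds.
\begin{enumerate}
\item $\Delta$ is a first-order reduct of $(\Z,<)$, and Theorem~\ref{thm:integers} applies.
\item $\Delta$ is a structure on $[m]\times\N$ invariant under all permutations of $\N$, and Theorem~\ref{thm:bodor} applies.
\item $\Delta$ is a calibrated reduct whose local structure is preserved by one of $\min$, $\Mi$, $\Mx$, $\Ll$ and their duals, and $\Csp(\Delta)\in\Ptime$.
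\item $\Csp(\Delta)$ is $\Np$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
Regard $\Gamma$ as a structure on $\R$.
Its CSP is in $\Np$ by Lemma~\ref{lem:sampling}.
Suppose first that $\Gamma$ is confined.
If it is collapsing, Lemma~\ref{lem:collapse} gives Case~1.
If it is symmetric, Proposition~\ref{prop:symmetric} gives Case~2.
Otherwise, by Proposition~\ref{prop:increasing}, we are in Case~4 or all pp-maps are strictly increasing.
In the latter situation, Proposition~\ref{prop:calibrated} and Theorem~\ref{thm:calibrated} give Case~1, 3 or~4.

If $\Gamma$ is not confined, apply Proposition~\ref{prop:confined}.
Since $\Gamma|_\Z$ is a first-order reduct of $(\Z,<)$, we may assume that every satisfiable instance has a solution of diameter at most $L$.
Then $\Gamma'=(\Gamma,\Diff_{[-L,L]})$ is confined, and constraints with the new relation never affect satisfiability.
Apply the preceding paragraph to $\Gamma'$ and forget the new relation.
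This preserves Cases~1, 2 and~4.
Case~3 cannot occur for $\Gamma'$.
A calibrated reduct has infinitely many satisfiable, pairwise contradictory binary pp-formulas, whereas in $\Gamma'$ every satisfiable binary pp-formula holds on one of finitely many cells.
\end{proof}

By Example~\ref{ex:intro}, the theorem covers all CSPs of finite-signature first-order reducts of $(\Z,<)$.
None of the problems in Case~3 is covered by the earlier classifications.
\begin{proposition}\label{prop:strict}
The CSP of a calibrated reduct is neither the CSP of an $\omega$-categorical structure nor the CSP of a first-order reduct of $(\Z,<)$.
\end{proposition}
\begin{proof}
Let $\phi_j$ pp-define $\Diff_{(j,j+1)}$.
These formulas are satisfiable and pairwise contradictory, which is impossible with finitely many orbits of pairs.

Suppose that a first-order reduct $\Delta$ of $(\Z,<)$ has the same CSP, and let $\phi_0$ define $\Diff_T$ in $\Delta$.
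The formula $\phi_0(y,y)$ is unsatisfiable, while $\bigwedge_i\phi_0(x,y_i)\land\bigwedge_{i<j}\phi_0(y_i,y_j)$ is satisfiable for any number of variables.
So $T$ is infinite, and by quantifier elimination it contains a ray.
Then $\phi_2(x,z)\land\phi_0(x,y)\land\phi_0(z,y)$ is satisfiable in $\Delta$, but not in the calibrated reduct.
\end{proof}

\section{Expansions of the order with successor}
When $<$ and $\Succ$ are present, tractability can be read off from the given relations.
For $\theta:\R\to\R$, call $R$ \emph{$\theta$-closed} if, for all $\bar a,\bar b\in R$,
\[\min(\bar a,\bar b)+\varepsilon\,\theta(\bar a-\bar b)\in R\quad\text{for all sufficiently small }\varepsilon>0.\]
We use the following four functions.
\[\begin{array}{c|ccc}
 & t<0 & t=0 & t>0\\\hline
\theta_{\min}(t) & 0 & 0 & 0\\
\theta_{\Mi}(t) & 2 & 0 & 1\\
\theta_{\Mx}(t) & 0 & 1 & 0\\
\theta_{\Ll}(t) & 1-t & 0 & t/(1+t)
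\end{array}\]
\begin{theorem}\label{thm:expansions}
Let $\Gamma$ be a reduct containing $<$ and $\Succ$.
Suppose that, for one of these four functions $\theta$, all relations $R$ of $\Gamma$ are $\theta$-closed or all their mirror images $-R$ are $\theta$-closed.
Then $\Csp(\Gamma)\in\Ptime$.
Otherwise $\Csp(\Gamma)$ is $\Np$-complete.
\end{theorem}
\begin{proof}
Here $\Gamma$ is calibrated with $r=1$, so all tuples are clean.
By Theorem~\ref{thm:calibrated}, it suffices to show that $\Gamma$ is $\theta$-closed for one of the four functions if and only if $\Gamma^\loc$ is preserved by one of $\min$, $\Mi$, $\Mx$ and $\Ll$.

Being $\theta$-closed passes to pp-definable relations.
On tuples from $(0,1)$, the first three functions produce the order types of $\min$, $\Mi$ and $\Mx$.
The function $\theta_{\Ll}$ produces the order type of $\Ll(\bar a,\bar b)$ if we first move $\bar b$ into a short interval above the non-positive entries of $\bar a$ and below its positive entries.

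Conversely, suppose that $\Gamma^\loc$ is preserved by one of the four operations.
Let $\bar a,\bar b\in R$ and $\bar v=\min(\bar a,\bar b)$.

Assume first that $\Gamma$ is not flexible.
For each coset $\rho$ of $\Z$, the sets $I=\{i\mid a_i=v_i\in\rho\}$ and $J=\{i\mid b_i=v_i\in\rho\}$ are $\rho$-free by (C2).
According to whether the operation is $\min$, $\Mi$ or $\Mx$, Lemma~\ref{lem:boolean} gives the list of free sets $(I\cup J)$, $(I\cap J,J,I)$ or $(I\mathbin\triangle J,I)$.
Concatenate these lists over the cosets that meet $\bar v$.
Lemma~\ref{lem:assemble} then gives a tuple of $R$ in the cell of $\bar v+\varepsilon\theta(\bar a-\bar b)$ for the corresponding $\theta$.

Now assume that $\Gamma$ is flexible, and let $\bar c=\bar v+\varepsilon\theta_{\Ll}(\bar a-\bar b)$ for small $\varepsilon>0$.
This tuple retains every integer difference common to $\bar a$ and $\bar b$.
By imposing these differences on $R$ and deleting redundant coordinates, we may assume that there are none.
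Then $R$ contains a generic tuple by Lemma~\ref{lem:dense}, and $\bar c$ is generic because $\theta_{\Ll}$ is injective.
By Lemma~\ref{lem:clauses}(1), it suffices to check that $\bar c$ satisfies every prime clause with suitably bounded constants.
If $\bar a$ and $\bar b$ both satisfy the clause strictly, so do $\bar v$ and $\bar c$.
Otherwise, by Lemma~\ref{lem:clauses}(2), one of them satisfies it tightly and the other strictly, say $a_0=a_i+k_i$ and $b_0>b_i+k_i$.
If $a_i>b_i$, then $v_0>v_i+k_i$.
If $a_i\leq b_i$, then $v_0=v_i+k_i$ and $a_0-b_0<a_i-b_i\leq0$.
Since $\theta_{\Ll}(t)$ is strictly increasing in $|t|$ on each closed half-line, $c_0>c_i+k_i$ in both cases.
\end{proof}

\begin{example}
Let $X(x,y,z)$ state that the minimum of $x,y,z$ is attained exactly twice.
The relations $<$, $\Succ$ and $X$ are $\theta_{\Mx}$-closed, so $\Csp(\Q,<,\Succ,X)\in\Ptime$.
The relations $<$, $\leq$, $\neq$, $\Succ$ and $x>\min(y,z)$ are $\theta_{\Ll}$-closed, so their CSP over $\Q$ is in $\Ptime$ as well.
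Over $\Z$ the latter problem is $\Np$-complete by Example~\ref{ex:intro}.
\end{example}

\end{document}
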